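\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{S}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\alin}{\alpha_{\mathrm{lin}}}
\newcommand{\dseq}{\delta_{\mathrm{seq}}}

\title{\Large\textbf{Inference on Sample Average Treatment Effects\\ under Any Design}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how short a valid interval for a causal effect can be in an arbitrary
randomized experiment. The population is finite and fixed, with bounded outcomes or
bounded moments. The design and the exposure mapping are unrestricted, and the estimand
may depend on the assignment, as the Sample Average Treatment Effect of the Treated
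(SATT) does. Up to an arbitrarily small change in the confidence level, and a factor
that depends only on the levels, the attainable lengths are given by one concave program
over Gaussian populations. We then measure the two ways of improving on a linear estimator
in a fixed design. At level $1-\alpha$, nonlinear estimators can shorten an interval by a
factor of order at most $\alpha^{-1/2}$. Choosing the treated units sequentially can
shorten it by a factor of order at most $\sqrt{\log N}$. Both gains occur for SATT with
bounded outcomes, up to factors of $\log^2(1/\alpha)$ and $\sqrt{\log\log N}$. In Neyman's
model we also find the weighted average effect with the shortest worst-case interval,
together with the exact constant.
\end{abstract}

\section{Introduction}

Most design-based intervals follow the recipe of \citet{neyman}. The design is fixed in
advance, the estimator is a weighted sum of the observed outcomes, and the half-length is a
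multiple of an upper bound on its standard error. A bound is needed because the variance
involves potential outcomes that are never seen together \citep{agl}. \citet{robins} and
\citet{sst} showed that the estimand matters here. The error of the difference-in-means for
SATT involves only the outcomes under control, so its variance can be estimated, unlike
that for the Sample Average Treatment Effect (SATE). \citet{sst} went on to ask which mix
of SATT and its analogue for controls (SATC) is estimated most accurately. Their analysis
holds the estimator fixed and treats complete and Bernoulli randomization. It leaves a more
basic question. In a given experiment, how short can a valid interval be, and how much can
be gained by changing the estimator, the design or the estimand?

We answer this question, up to factors that depend only on confidence levels, for every
design and every linear estimand. Imagine that the potential outcomes were Gaussian, with a
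covariance matrix that obeys the moment bounds placed on the population. Each assignment
would then leave a conditional standard deviation for the estimand. We show that a
half-length is attainable essentially when it exceeds this standard deviation on most
assignments, for every such covariance matrix. Guarding against the worst correlation is
therefore a cost that every valid procedure pays. All bounds hold in finite samples, and
their constants do not depend on the population size, the design or the estimand.

The characterization also shows where Neyman's recipe can be beaten. Linear estimators lose
at most a factor of order $\alpha^{-1/2}$, and there are designs in which all of them lose
nearly that much, although the outcomes are bounded. Sequential assignment gains at most a
constant under second moment bounds. With bounded outcomes it gains at most a factor of order
$\sqrt{\log N}$, and we give an experiment in which it improves the rate for SATT by nearly
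that factor.

The main difficulty is the lower bound. A lower bound on mean squared error says little
about coverage, since it may come from rare large errors. A Gaussian prior gives errors
that are large with high probability, but it is unbounded, and shrinking it until it fits
costs a factor of $\sqrt{\log N}$. Clipping it creates an error that can swamp the quantity
of interest. We choose the covariance by a fixed point argument, so that it dominates the
covariance of its own clipping error. The result is one bounded random population that is
hard for every assignment and every estimand at once.\footnote{Truncating a Gaussian and
absorbing the remainder is familiar from proofs of Grothendieck's inequality \citep{djt},
and \citet{krivine} modifies correlations before rounding. When nothing is observed, our
main theorem is a quantitative relative of the factorization theorem of \citet{maurey}.}

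The closest earlier work is by \citet{cvv}. They introduced worst-case analysis with a
random observed set and a random target set, and used the Gaussian conditional variance in
\eqref{eq:s} below to approximate the best linear estimator under squared error; see also
\citet{bc}. \citet{khs} and \citet{ka} bound the minimax squared error under network
interference. The bounds of \citet{khs} cover every network but do not match in general.
Sharp squared error results are known without interference \citep{bl,al,sdt,hull}, and
finite-sample intervals are available for standard designs \citep{sandoval,freidling}.
Our results concern coverage in arbitrary designs. They are a design-based counterpart of
the theory of \citet{donoho} for linear functionals observed in Gaussian noise.

Section \ref{sec:ex} gives an example and Section \ref{sec:set} fixes notation. The general
results are in Section \ref{sec:th}, and Section \ref{sec:an} solves three specific problems.
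Section \ref{sec:sp} treats random populations, Section \ref{sec:com} collects remarks, and
Section \ref{sec:dis} concludes. All proofs are in the appendix.

\section{Illustrative example}\label{sec:ex}

Suppose that units are nested in $k$ levels of clusters, such as regions, districts and
schools. A policy must be applied to exactly one cluster, at any level, and all other units
are controls. The estimand is SATT. The outcomes lie in $[-1,1]$ and are otherwise arbitrary.

Treating a random cluster at a fixed level may reveal almost nothing, since the clusters at
that level may differ widely. They cannot differ widely at every level, however. Choosing the
level at random, and comparing the treated cluster with its siblings, gives an interval of
length of order $k^{-1/2}$. This is the argument of \citet{drucker}, and no design fixed in
advance does better.

Now let the researcher assign a few units to control and see their outcomes before choosing
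the cluster. She can walk down the hierarchy, always moving to the subcluster that looks
higher. Bounded means cannot keep rising, so she soon reaches places where subclusters are
alike. When clusters have enough subclusters, this gives an interval of length of order
$k^{-1}$ (Theorem \ref{th:tree}). The gain uses the fact that SATT moves with the assignment.
Our general results show that it is nearly the largest gain possible in any experiment.

\section{Setting, definitions and notation}\label{sec:set}

All potential outcomes are collected in a fixed vector $y\in\R^n$. With $N$ units and no
interference, $n=2N$ and the coordinates are $Y_i(0)$ and $Y_i(1)$. With interference there is
one coordinate for each unit and exposure \citep{as}.

A \emph{design} is a random variable $Z$ with a known distribution on a finite set. Each
value $z$, called a \emph{draw}, determines the set $A_z$ of observed coordinates and the
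estimand
\[
\theta_z(y)=b_z^\top y .
\]
Different draws may have the same pair $(A_z,b_z)$. For example, let $T_i$ be the treatment
indicators and $m=\sum_iT_i$. Then
\begin{equation}\label{eq:w}
\theta=\sum_{i=1}^N w_i\,\{Y_i(1)-Y_i(0)\}
\end{equation}
is SATE, SATT or SATC when $w_i$ is $1/N$, $T_i/m$ or $(1-T_i)/(N-m)$. We use the word
interval for both confidence and prediction intervals.

The population is known to lie in a bounded set of the form
\[
\Y=\Big\{y:\ \sum_j\lambda_jy_j^2\le1\ \text{ for all }\lambda\in\Lambda\Big\},
\]
where $\Lambda$ is a set of nonnegative vectors. \emph{Bounded outcomes}, $\Y=[-1,1]^n$,
require $n$ constraints. A bound on the mean square in each of two arms requires two.
Bounds on higher moments are obtained with an infinite $\Lambda$. Let
\[
\C=\Big\{V\succeq0:\ \sum_j\lambda_jV_{jj}\le1\ \text{ for all }\lambda\in\Lambda\Big\}.
\]
This set is compact and convex, and it contains $yy^\top$ for every $y\in\Y$. For $V\in\C$ put
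\begin{equation}\label{eq:s}
s_V^2(z)=\min_{a:\ \mathrm{supp}(a)\subseteq A_z}(b_z-a)^\top V(b_z-a).
\end{equation}
This is the variance of $\theta_z(g)$ given $g_{A_z}$ when $g\sim N(0,V)$.

An \emph{estimator} $\hat\theta$ is any measurable function of $z$, $y_{A_z}$ and an
independent random seed. It is \emph{linear} if it equals $a_z^\top y$ with $a_z$ supported
on $A_z$. A half-length $r$ is a positive function of the draw, so an interval may be longer
after an unlucky assignment. The smallest worst-case error probability is
\[
\alpha^*(r)=\inf_{\hat\theta}\ \sup_{y\in\Y}\ \Pr\{|\hat\theta-\theta_Z(y)|>r(Z)\},
\]
and $\alin(r)$ is the same infimum over linear estimators.

Lower bounds on $\alpha^*$ also apply to intervals with estimated variances. Suppose that, for
every $y\in\Y$, an interval misses with probability at most $\alpha$ and is longer than $2r(Z)$
with probability at most $\beta$. Its midpoint then shows that $\alpha^*(r)\le\alpha+\beta$.

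\section{Theory}\label{sec:th}

We first take the design and the estimand as given. We then let the researcher choose both,
either in advance or sequentially.

\subsection{Inference under a given design}

For $0<\eta<1$ define
\[
c(\eta)=\frac{\eta}{4\sqrt{\log(40/\eta^3)}} .
\]
Lemma \ref{lem:imit} is the source of the lower bounds for designs fixed in advance. The
random population in it does not depend on the design or the estimand.

\begin{lemma}\label{lem:imit}
For every $V\in\C$ and $0<\eta<1$ there is a random vector $Y$ with values in $\Y$ such that,
for every pair $(A_z,b_z)$ and every estimator,
\[
\Pr\{|\hat\theta-\theta_z(Y)|\ge c(\eta)\,s_V(z)\}\ge1-\eta .
\]
The proof is in Appendix \ref{ap:imit}.
\end{lemma}

Two summaries of the Gaussian problem appear in the main result:
\[
G(r)=\sup_{V\in\C}\Pr\{s_V(Z)>r(Z)\},\qquad
\Psi(r)=\max_{V\in\C}\E\min\Big\{1,\frac{s_V^2(Z)}{r^2(Z)}\Big\}.
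\]
The first is easier to interpret. The second is a concave maximization, because $s_V^2(z)$ is
a minimum of linear functions of $V$.

\begin{theorem}[Attainable lengths]\label{th:main}
For every design, estimand, set $\Y$ and half-length $r$, and all $\eta,\varepsilon\in(0,1)$,
\[
(1-\eta)\,G\big(r/c(\eta)\big)\ \le\ \alpha^*(r)\ \le\ \alin(r)\ \le\ \Psi(r)\ \le\
G(\sqrt\varepsilon\,r)+\varepsilon .
\]
The proof is in Appendix \ref{ap:main}.
\end{theorem}

The two ends of the chain are the same function of $r$, apart from a rescaling and a change
in probability that can be made as small as desired. Hence either $G$ or $\Psi$ determines
the attainable lengths. No estimator, however elaborate, can do much better than a linear one
at a fixed level.

\begin{theorem}[The gain from nonlinear estimators]\label{th:lin}
If $0<\alpha<1$ and $\alpha^*(r)\le\alpha$, then $\alin(45\,r/\sqrt\alpha)\le2\alpha$.
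The proof is in Appendix \ref{ap:main}.
\end{theorem}

The factor $\alpha^{-1/2}$ comes from Chebyshev's inequality, and one might expect it to be an
artifact when outcomes are bounded. Theorem \ref{th:lines} shows that it is not.

Researchers also want intervals that shrink when the outcomes turn out to be small. Take
bounded outcomes and $0<t<1$. Let $\beta(r,t)$ be the infimum of the numbers $\beta$ for which
some interval misses with probability at most $\beta$ on $[-1,1]^n$, and is longer than $2r(Z)$
with probability at most $\beta$ on $[-t,t]^n$. The only new obstacle is the part of the
estimand that can hide in unobserved coordinates:
\[
I(r)=\sup_{y\in[-1,1]^n}\Pr\{y_{A_Z}=0,\ |\theta_Z(y)|>r(Z)\}.
\]

\begin{theorem}[Intervals that shrink with the outcomes]\label{th:scale}
For bounded outcomes and every design and estimand,
\[
\beta(r,t)\ge\max\{\alpha^*(r/t)/2,\ I(2r)/3\},\qquad \beta(2r,t)\le\alpha^*(r/t)+I(r).
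\]
The proof is in Appendix \ref{ap:scale}.
\end{theorem}

\subsection{Choosing the design and the estimand}

A \emph{menu} $\Omega$ is a set of pairs $z=(A_z,b_z)$. It lists the feasible assignments and
the estimands that the researcher would accept with each. Let $\delta(\alpha)$ be the infimum
of the constant half-lengths that attain coverage $1-\alpha$ on $\Y$, over all estimators and all
designs whose draws belong to $\Omega$. Define
\[
\VV=\max_{V\in\C}\ \inf_{z\in\Omega}\ s_V^2(z).
\]
In this game nature announces a covariance matrix, and the researcher replies with a single
assignment and estimand. No distribution over assignments appears in it.

\begin{theorem}[The best design and estimand]\label{th:menu}
For every menu and $0<\alpha\le1/2$,
\[
\sqrt{\VV}/32\ \le\ \delta(\alpha)\ \le\ \sqrt{\VV/\alpha}.
\]
Linear estimators suffice for the upper bound. The proof is in Appendix \ref{ap:menu}.
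\end{theorem}

A \emph{sequential procedure} observes coordinates one at a time. Each choice may depend on
the values already seen and on an independent seed. When the procedure stops, it names an
element $z\in\Omega$ for which $A_z$ is the observed set, and it estimates $\theta_z$. Thus the
estimand too may depend on the data. We take procedures to be defined for all real outcomes.
Let $\dseq(\alpha)\le\delta(\alpha)$ be the corresponding infimum of half-lengths.

Sequential choices are of no use against a Gaussian population. This is a standard principle
\citep{tww}, which we need in the following form. Here $\Phi$ is the standard Normal
distribution function.

\begin{lemma}\label{lem:seq}
Let $Y\sim N(0,V)$, and suppose that $s_V(z)\ge s>0$ for all $z\in\Omega$. Then every
sequential procedure satisfies $\Pr\{|\hat\theta-\theta|\le xs\}\le2\Phi(x)-1$ for all $x>0$.
The proof is in Appendix \ref{ap:seq}.
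\end{lemma}

Shrinking the Gaussian population until it usually lies in $\Y$, as in \citet{jn}, gives the
next result.

\begin{theorem}[The gain from sequential assignment]\label{th:seq}
If $\Lambda$ has $R$ elements and $0<\alpha<1/4$, then
\[
\dseq(\alpha)\ \ge\ 0.3\sqrt{\frac{\VV}{\log(6R)}}\ \ge\
0.3\sqrt{\frac{\alpha}{\log(6R)}}\ \delta(\alpha).
\]
The proof is in Appendix \ref{ap:seq}.
\end{theorem}

With one mean square bound per arm, the gain is bounded at each level. With bounded outcomes
it is at most of order $\sqrt{\log n}$. Lemma \ref{lem:imit} removes this logarithm for designs
fixed in advance. Theorem \ref{th:tree} shows that it cannot be removed for sequential ones.

\section{Analytical examples}\label{sec:an}

\subsection{The most accurate estimand in Neyman's model}

Assume no interference. Fix $\sigma_0,\sigma_1>0$ and suppose that
\[
\frac1N\sum_iY_i(t)^2\le\sigma_t^2,\qquad \max_i|Y_i(t)|\le M_N,\qquad t=0,1,
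\]
where $M_N/\sqrt{\log N}\to\infty$ and $M_N/\sqrt N\to0$. Let the menu contain every
assignment, paired with every estimand \eqref{eq:w} whose weights are nonnegative and sum to
one. This includes all the mixes of SATT and SATC with weights in $[0,1]$.

\begin{theorem}\label{th:sato}
For fixed $0<\alpha<1$, as $N\to\infty$ through even values,
\[
\lim\sqrt N\,\delta(\alpha)=\lim\sqrt N\,\dseq(\alpha)
=2\,\Phi^{-1}(1-\alpha/2)\,\min(\sigma_0,\sigma_1).
\]
The limit is attained by balanced complete randomization and the difference-in-means, with SATT
as the estimand if $\sigma_0\le\sigma_1$ and SATC otherwise. The proof is in Appendix
\ref{ap:sato}.
\end{theorem}

The optimal mix of \citet{sst} depends on the correlation between potential outcomes. When
that correlation is unrestricted, Theorem \ref{th:sato} says that nothing improves on the
better of SATT and SATC in the worst case. This remains true if the weights are chosen after
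the outcomes are seen.

\subsection{A design in which linear estimators fail}

Let the units be the points of the plane $\mathbb F_q^2$, where $q$ is prime. Draw $k$ lines
independently and uniformly. Assign their union to control and treat all other units. This is
a replicated systematic design, and all units have the same probability of treatment.

\begin{theorem}\label{th:lines}
Let $\alpha$ be sufficiently small, let $k=\lceil\log_2(1/\alpha)\rceil$, and let $q$ be a prime
with $1/(40\alpha)\le q\le1/(20\alpha)$. With bounded outcomes, for SATT and also for SATE,
\[
\alpha^*(32\sqrt\alpha)\le\alpha
\qquad\text{and}\qquad
\alin\big(1/(16k^2)\big)>2\alpha .
\]
The proof is in Appendix \ref{ap:lines}.
\end{theorem}

Such a prime exists by Bertrand's postulate. The ratio of the two half-lengths is of order
$\alpha^{-1/2}/\log^2(1/\alpha)$, so the exponent in Theorem \ref{th:lin} is sharp. The good
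estimator uses a median of means \citep{ny}. That device is usually motivated by heavy-tailed
outcomes. Here the heavy tails are produced by the design.

\subsection{A single treated cluster}

We return to Section \ref{sec:ex}. Let $k\ge2$ and $B=4k^4$. The $N=B^k$ units are the leaves
of a $B$-ary tree of depth $k$, and a cluster is the set of leaves below a node. The menu
consists of the assignments that treat exactly one cluster other than the root, each paired
with SATT.

\begin{theorem}\label{th:tree}
With bounded outcomes and $0<\alpha\le1/2$,
\[
\frac1{32\sqrt k}\le\delta(\alpha)\le\frac2{\sqrt{\alpha k}},
\qquad\qquad \dseq(\alpha)\le\frac{10}{\alpha k}.
\]
The proof is in Appendix \ref{ap:tree}.
\end{theorem}

The rate $k^{-1/2}$ is the one found for selective prediction by \citet{drucker} and
\citet{qv}; the new part is the sequential rate. Since $k$ is of order $\log N/\log\log N$,
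Theorem \ref{th:seq} is sharp up to a factor of order $\sqrt{\log\log N}$.\footnote{For mixed-norm
classes outside our setting, \citet{heinrich} found polynomial gains from adaptive sampling.}

\section{Super-population model}\label{sec:sp}

Suppose instead that $y$ is random and independent of the randomization, with any
distribution for which $\E\,yy^\top\in\C$. Coverage is now also averaged over $y$. Theorems
\ref{th:main}, \ref{th:lin} and \ref{th:menu} hold as stated. Indeed, their upper bounds are
proved through expressions that are affine in $yy^\top$, and their lower bounds use
distributions on $\Y$, which belong to this model. For designs fixed in advance, the two models
therefore allow intervals of the same order.

They differ for sequential designs. The distribution $N(0,V)$ now belongs to the model, so
Lemma \ref{lem:seq} gives $\dseq(\alpha)\ge\Phi^{-1}(1-\alpha/2)\sqrt{\VV}$. The unbounded gain in
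Theorem \ref{th:tree} comes from the hard bound on the outcomes.

\section{Comments}\label{sec:com}

\emph{Remark 1.} Write $A=A_z$ and $b=b_z$. By \eqref{eq:s}, $s_V^2(z)\ge t$ if and only if
\[
\begin{pmatrix} b^\top Vb-t & (Vb)_A^\top\\ (Vb)_A & V_{AA}\end{pmatrix}\succeq0 .
\]
When $\Lambda$ and the menu are finite, $\Psi(r)$ and $\VV$ are therefore values of semidefinite
programs. Their size grows with the number of draws, which may be exponential in $N$.

\emph{Remark 2.} Interference affects only which sets $A_z$ can occur. Theorem \ref{th:main}
thus applies to any given design on any known network. It also covers estimands such as the
average effect on the units that turn out to be fully exposed.

\emph{Remark 3.} The design, the estimand and the estimator may all depend on covariates. The
set $\Y$, however, imposes no linear relations among outcomes. Models with constant effects, or
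with a regression function whose coefficients are unrestricted, are not covered.

\section{Discussion}\label{sec:dis}

For any experiment and any fixed or random linear estimand, the order of the shortest valid
interval is set by a prediction problem in a Gaussian population with the least favorable
correlations. At a fixed level a linear estimator attains that order. Nonlinear estimators
matter at high confidence. Sequential assignment can matter when the outcomes are bounded and
the estimand follows the assignment. We have found the largest possible size of each gain, up
to the logarithmic factors stated above.

The results have limits. The general constants are large, so the theorems identify rates and
do not recommend critical values. The guarantees are worst-case over $\Y$, and Theorem
\ref{th:scale} adapts only to the range of the outcomes. We have not determined how much
sequential assignment can gain, within the bound of Theorem \ref{th:seq}, when the estimand is
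fixed.

\appendix
\section*{\Large Appendix: Proofs}

We use the following case of the minimax theorem of \citet{sion}. If $\mathcal F$ is a convex
set of affine functions on the compact convex set $\C$, then
\begin{equation}\label{eq:sion}
\inf_{F\in\mathcal F}\max_{V\in\C}F(V)=\max_{V\in\C}\inf_{F\in\mathcal F}F(V).
\end{equation}

\section{Proof of Lemma \ref{lem:imit}}\label{ap:imit}

If $V_{jj}=0$, set $Y_j=0$ and delete coordinate $j$. This does not change $s_V$. We may then
write $V=DW_0D$, where $D$ is diagonal with entries $\sqrt{V_{jj}}>0$ and $W_0$ is a
correlation matrix.

\subsection*{The fixed point}
Let $K=\sqrt{2\log(40/\eta^3)}$. Define the clipped value $\varphi(x)=\max\{-K,\min(x,K)\}$ and
the overshoot $u(x)=x-\varphi(x)$, both applied coordinatewise to vectors. For a standard Normal
variable $\xi$ with density $\phi$,
\[
\nu:=\E u(\xi)^2=2\int_0^\infty t^2\phi(K+t)\,dt
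\le2e^{-K^2/2}\int_0^\infty t^2\phi(t)\,dt=\frac{\eta^3}{40}.
\]
For a correlation matrix $W$ let
\[
H(W)=\nu^{-1}\,\E\,u(g)u(g)^\top,\qquad g\sim N(0,W).
\]
This matrix is positive semidefinite with unit diagonal. It is continuous in $W$, by dominated
convergence and the representation $g=W^{1/2}\zeta$ with $\zeta$ standard Normal. So
$W\mapsto\{W_0+H(W)\}/2$ is a continuous map of the compact convex set of correlation matrices
into itself. By Brouwer's theorem it has a fixed point $W$. From $2W=W_0+H(W)$ we obtain
\begin{equation}\label{eq:fp}
W\succeq W_0/2,\qquad \E\,u(g)u(g)^\top\preceq2\nu W,\qquad g\sim N(0,W).
\end{equation}
With this $g$, set $Y=D\varphi(g)/K$. Then $Y_j^2\le V_{jj}$ for all $j$, so $Y\in\Y$.

\subsection*{The error of an arbitrary estimator}
Fix $A=A_z$ and $b=b_z$, and condition on the estimator's seed. Let $a$ minimize
$(Db-a)^\top W(Db-a)$ among vectors supported on $A$. Put $e=Db-a$ and $s^2=e^\top We$. Since $D$
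is diagonal and invertible, the first part of \eqref{eq:fp} gives $s^2\ge s_V^2(z)/2$. If $s=0$
there is nothing to prove.

The minimizing property of $a$ gives $(We)_A=0$. Hence $e^\top g\sim N(0,s^2)$ is independent of
$g_A$. Moreover,
\[
K\{b^\top Y-\hat\theta\}=e^\top g-e^\top u(g)+h,\qquad h=a^\top\varphi(g)-K\hat\theta ,
\]
and $h$ is a function of $g_A$, because $Y_A$ is. Conditioning on $g_A$ and bounding the Normal
density,
\[
\Pr\{|e^\top g+h|<\eta s\}\le\frac{2\eta}{\sqrt{2\pi}}\le\frac{4\eta}5 .
\]
By the second part of \eqref{eq:fp} and Markov's inequality,
\[
\Pr\{|e^\top u(g)|>\eta s/2\}\le\frac{8\nu}{\eta^2}\le\frac\eta5 .
\]
Outside these two events,
\[
|b^\top Y-\hat\theta|\ge\frac{\eta s}{2K}\ge\frac{\eta\,s_V(z)}{2\sqrt2\,K}=c(\eta)\,s_V(z).
\]

\section{Proofs of Theorems \ref{th:main} and \ref{th:lin}}\label{ap:main}

\subsection*{Proof of Theorem \ref{th:main}}
Fix an estimator and $V\in\C$. Draw $Y$ from Lemma \ref{lem:imit}, independently of $Z$. For each
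$z$ with $s_V(z)>r(z)/c(\eta)$, the error exceeds $r(z)$ with probability at least $1-\eta$. The
supremum over $y\in\Y$ is at least the average over $Y$, so the worst-case error probability is
at least $(1-\eta)\Pr\{s_V(Z)>r(Z)/c(\eta)\}$. This proves the first inequality. The second is
immediate. The fourth follows from
\[
\min\{1,s^2/r^2\}\le\mathbf 1\{s>\sqrt\varepsilon\,r\}+\varepsilon .
\]

For the third, take numbers $w_z\in[0,1]$ and vectors $a_z$ supported on $A_z$, and define
\[
F_{w,a}(V)=\E\Big[w_Z\,\frac{(b_Z-a_Z)^\top V(b_Z-a_Z)}{r^2(Z)}+1-w_Z\Big].
\]
We have $\mathbf 1\{|x|>r\}\le wx^2/r^2+1-w$ for every $w\in[0,1]$. So for $y\in\Y$ the linear
estimator $a_Z^\top y$ has error probability at most
$F_{w,a}(yy^\top)\le\max_{V\in\C}F_{w,a}(V)$.

Consider a convex combination $\sum_it_iF_{w^i,a^i}$. Put $w_z=\sum_it_iw^i_z$ and
$a_z=\sum_it_iw_z^ia_z^i/w_z$, with $a_z=0$ if $w_z=0$. For $V\succeq0$ the quadratic form is
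convex, so $F_{w,a}\le\sum_it_iF_{w^i,a^i}$ on $\C$. Applying \eqref{eq:sion} to the convex hull of
the functions $F_{w,a}$ therefore gives
\[
\alin(r)\le\inf_{w,a}\max_VF_{w,a}(V)=\max_V\inf_{w,a}F_{w,a}(V)=\Psi(r).
\]
The last equality follows by minimizing over $a_z$ and then $w_z$, separately for each $z$.

\subsection*{Proof of Theorem \ref{th:lin}}
Let $c=c(1/3)=1/(12\sqrt{\log1080})$ and $\varepsilon=\alpha/2$. The first inequality of Theorem
\ref{th:main} gives $G(r/c)\le3\alpha/2$. The last two, applied to $r/(c\sqrt\varepsilon)$, give
\[
\alin\big(r/(c\sqrt\varepsilon)\big)\le G(r/c)+\varepsilon\le2\alpha .
\]
Finally, $\sqrt2/c<45$.

\section{Proof of Theorem \ref{th:scale}}\label{ap:scale}

The estimand is linear, so the smallest error probability at half-length $r$ on $[-t,t]^n$ is
$\alpha^*(r/t)$.

Suppose that an interval meets the definition of $\beta(r,t)$ with the number $\beta$. Its
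midpoint shows that $\alpha^*(r/t)\le2\beta$. Now fix $y\in[-1,1]^n$, and let $E$ be the event that
$y_{A_Z}=0$ and $|\theta_Z(y)|>2r(Z)$. Under the zero population, with probability at least
$1-2\beta$, the interval contains $0$ and has length at most $2r(Z)$. On $E$ the two populations
produce the same data, and such an interval misses $\theta_Z(y)$. Hence $\beta\ge\Pr(E)-2\beta$,
and so $I(2r)\le3\beta$.

Conversely, let $\hat\theta$ be an estimator for $[-t,t]^n$. Report $\hat\theta\pm2r(Z)$ if all
observed outcomes lie in $[-t,t]$, and the whole line otherwise. On $[-t,t]^n$ the half-length is
always $2r(Z)$. Write a general $y$ as $y'+y''$, where $y'$ is $y$ clipped to $[-t,t]$; then
$y''\in[-1,1]^n$. A miss requires $y''_{A_Z}=0$, in which case the data are those of $y'$. It also
requires $|\hat\theta-\theta_Z(y')|>r(Z)$ or $|\theta_Z(y'')|>r(Z)$. Taking the infimum over
$\hat\theta$ gives the bound $\alpha^*(r/t)+I(r)$.

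\section{Proof of Theorem \ref{th:menu}}\label{ap:menu}

Let $V$ attain $\VV$, so that $s_V(z)\ge\sqrt{\VV}$ throughout the menu. By Lemma \ref{lem:imit}
with $\eta=1/3$, every design and estimator has error at least $c(1/3)\sqrt{\VV}$ with probability
at least $2/3>\alpha$. Since $c(1/3)>1/32$, the lower bound follows.

For a design on the menu and a linear estimator, put
$F(V)=\E\,(b_Z-a_Z)^\top V(b_Z-a_Z)$. These functions form a convex set, because a random choice
between two designs is again a design. For fixed $V$ their infimum is $\inf_zs_V^2(z)$. By
\eqref{eq:sion}, for each $\VV'>\VV$ some design and linear estimator satisfy $F(yy^\top)\le\VV'$ for
all $y\in\Y$. Markov's inequality shows that the half-length $\sqrt{\VV'/\alpha}$ is valid.

\section{Proofs of Lemma \ref{lem:seq} and Theorem \ref{th:seq}}\label{ap:seq}

\subsection*{Proof of Lemma \ref{lem:seq}}
Condition on the seed, and let $E_A$ be the event that the observed set is $A$. This event is
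determined by $Y_A$, since two populations that agree on $A$ lead to the same choices for as long
as those choices stay in $A$. On $E_A$, the selected $z$ and the estimate are also functions of
$Y_A$. Given $Y_A$, the estimand $b_z^\top Y$ is therefore Normal with standard deviation
$s_V(z)\ge s$. It falls in any given interval of half-length $xs$ with probability at most
$2\Phi(x)-1$. Summing over the finitely many sets $A$ proves the lemma.

\subsection*{Proof of Theorem \ref{th:seq}}
We may assume $\VV>0$. Let $V$ attain $\VV$, and let $g\sim N(0,V)$. For $\lambda\in\Lambda$, the
variable $Q=\sum_j\lambda_jg_j^2$ has the law of $\sum_i\mu_i\xi_i^2$, with independent standard Normal
$\xi_i$, $\mu_i\ge0$ and $\sum_i\mu_i\le1$. Hence
\[
\E e^{Q/4}=\prod_i(1-\mu_i/2)^{-1/2}\le\sqrt2 .
\]
Put $t=4\log(6R)$ and $Y=g/\sqrt t$. A union bound gives $\Pr(Y\notin\Y)\le\sqrt2/6<1/4$. By Lemma
\ref{lem:seq}, the error exceeds $0.6\sqrt{\VV/t}$ with probability at least $2-2\Phi(0.6)>1/2$. So
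for some $y\in\Y$ it does so with probability greater than $1/4$. This proves the first inequality.
The second follows from Theorem \ref{th:menu}.

\section{Proof of Theorem \ref{th:sato}}\label{ap:sato}

\subsection*{Lower bound}
Let $\kappa=\sqrt{N/2}$. With independent standard Normal variables
$\zeta_1,\dots,\zeta_N,\xi_0,\xi_1$, set
\[
Y_i(t)=\sigma_t\,\frac{\sqrt\kappa\,\zeta_i+\xi_t}{\sqrt{1+\kappa}} .
\]
Write this as $Y=L(\zeta,\xi)$ for a matrix $L$, and put $V=LL^\top$. If $(Lx)_{A_z}=0$, then
$(b_z-a)^\top Lx=b_z^\top Lx$ for every $a$ supported on $A_z$. By the Cauchy--Schwarz inequality,
\[
s_V^2(z)\ge(b_z^\top Lx)^2/\|x\|^2 .
\]
Suppose that $z$ treats $m$ units and gives them total weight $\omega\in[0,1]$. Put
$u_1=1/(m+\kappa)$ and $u_0=1/(N-m+\kappa)$. Choose $x$ with $\zeta_i=u_1$ for treated units,
$\zeta_i=-u_0$ for controls, $\xi_1=-\sqrt\kappa\,u_1$ and $\xi_0=\sqrt\kappa\,u_0$. Then $Lx$ vanishes on
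the observed coordinates, $\|x\|^2=u_0+u_1$, and
\[
|b_z^\top Lx|=\sqrt{\frac{\kappa}{1+\kappa}}\,(u_0+u_1)\,\{\omega\sigma_0+(1-\omega)\sigma_1\}.
\]
Since $u_0+u_1\ge4/(N+2\kappa)$,
\[
s_V^2(z)\ge\frac\kappa{1+\kappa}\,(u_0+u_1)\,\{\omega\sigma_0+(1-\omega)\sigma_1\}^2
\ge\frac{4\min(\sigma_0,\sigma_1)^2}{(\sqrt N+\sqrt2)^2}.
\]
Fix $0<\gamma<1$. In probability, $N^{-1}\sum_iY_i(t)^2\to\sigma_t^2$ and $\max_i|Y_i(t)|/M_N\to0$. Hence
$\gamma Y\in\Y$ with probability tending to one. Fix $0<v<\Phi^{-1}(1-\alpha/2)$. By Lemma \ref{lem:seq},
every sequential procedure with half-length
\[
2v\gamma\min(\sigma_0,\sigma_1)/(\sqrt N+\sqrt2)
\]
has worst-case error probability at least $2-2\Phi(v)-o(1)$, which exceeds $\alpha$ for large $N$. Now
let $\gamma\uparrow1$ and $v\uparrow\Phi^{-1}(1-\alpha/2)$.

\subsection*{Upper bound}
By symmetry assume $\sigma_0\le\sigma_1$. Under balanced complete randomization, the
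difference-in-means minus SATT is twice the deviation of the treated mean of $Y(0)$ from its
population mean $\bar Y(0)$. Its variance is $4S^2/N$, where
\[
S^2=\frac1{N-1}\sum_i\{Y_i(0)-\bar Y(0)\}^2\le\frac{N\sigma_0^2}{N-1}.
\]
By \citet{hajek}, this error is asymptotically Normal after standardization if
$\max_i\{Y_i(0)-\bar Y(0)\}^2/(NS^2)\to0$. Take any sequence of populations in $\Y$, and pass to a
subsequence along which $S$ converges. If the limit is positive, H\'ajek's condition holds because
$M_N^2/N\to0$. If it is zero, the error is $o_p(N^{-1/2})$ by Chebyshev's inequality. In both cases
the half-length $2v\sigma_0/\sqrt N$ has limiting error probability at most $2-2\Phi(v)$. It is
therefore valid on $\Y$ for large $N$ whenever $v>\Phi^{-1}(1-\alpha/2)$.

\section{Proof of Theorem \ref{th:lines}}\label{ap:lines}

For small $\alpha$ we have $q>32k^3$. In this appendix write $y$ for the vector $Y(0)$ and $\bar y$
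for its mean. At most a fraction $k/q$ of the units are controls. So both SATT and SATE are within
$2k/q$ of the treated mean of $Y(1)$ minus $\bar y$.

\subsection*{The median estimator}
There are $q(q+1)$ lines. Each point lies on $q+1$ of them, and two distinct points lie on exactly
one. It follows that the mean of $y$ over a random line has expectation $\bar y$ and variance
\[
\frac1{q+1}\cdot\frac1{q^2}\sum_p(y_p-\bar y)^2\le\frac1q .
\]
It differs from $\bar y$ by more than $4/\sqrt q$ with probability at most $1/16$. The median of the
$k$ line means can do so only if at least half of them do. That has probability at most
$2^k16^{-k/2}=2^{-k}\le\alpha$. Subtract this median from the treated mean. With probability at
least $1-\alpha$, the error is at most
\[
4/\sqrt q+2k/q\le5/\sqrt q\le32\sqrt\alpha .
\]

\subsection*{Linear estimators}
Set $Y(1)=0$ and fix a draw. A linear estimator equals $-a^\top y$, with $a$ supported on the drawn
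lines. Put $e_p=a_p-q^{-2}$. The absolute error is at least $|e^\top y|-2k/q$. For a set $U$ write
$e(U)=\sum_{p\in U}e_p$, and define $a(U)$ likewise. Let $\Pi$ be the whole plane and $t=1/(8k^2)$.

We claim that either $|e(\Pi)|\ge1/2$, or $|e(\ell)|\ge t$ for some line $\ell$. Suppose not. Summing over
the lines through a point $p$ gives $\sum_{\ell\ni p}e(\ell)=qe_p+e(\Pi)$, and hence $|a_p|\le2t+1/q$.
Let $\ell_1,\dots,\ell_{k'}$ be the distinct drawn lines, and let $n_p$ be the number of them through
$p$. Two distinct lines meet at most once, so $\sum_{p:n_p\ge1}(n_p-1)\le k^2/2$. Therefore
\[
\frac12<a(\Pi)=\sum_ia(\ell_i)-\sum_{p:n_p\ge1}(n_p-1)a_p
\le k\Big(t+\frac1q\Big)+\frac{k^2}2\Big(2t+\frac1q\Big)\le\frac12 ,
\]
which is a contradiction.

Now draw a population independently of the design. With probability $1/2$ take $y\equiv1$. Otherwise
choose one of the $q+1$ directions uniformly, and make $y$ constant on each line in that direction,
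with independent random signs as values. In the first case of the claim, $|e^\top y|\ge1/2$ with
probability at least $1/2$. In the second, the direction of $\ell$ is chosen with probability
$1/\{2(q+1)\}$. Given that choice, one of the two signs on $\ell$ makes $|e^\top y|\ge t$. So for every
draw, with probability at least $1/\{4(q+1)\}\ge5\alpha/2$, the error is at least
$t-2k/q>1/(16k^2)$. Averaging over draws proves the second statement.

\section{Proof of Theorem \ref{th:tree}}\label{ap:tree}

Let $\mu(S)$ be the mean of $Y(0)$ over a cluster $S$. Suppose that a child $C$ of $S$ is treated, and
that SATT is estimated by the mean outcome in $C$ minus the mean outcome in the rest of $S$. The error
is then
\begin{equation}\label{eq:err}
\frac B{B-1}\{\mu(C)-\mu(S)\},
\end{equation}
and its absolute value is at most $2$.

\subsection*{Designs fixed in advance}
Attach an independent standard Normal variable to every node other than the root. Let $Y_i(0)$ be
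$k^{-1/2}$ times the sum of the $k$ variables on the path to leaf $i$, and let $Y_i(1)=0$. The covariance
matrix $V$ lies in $\C$. The variable attached to the treated cluster enters SATT with coefficient
$-k^{-1/2}$ and enters no observed outcome. Hence $s_V^2(z)\ge1/k$ for all $z$, and Theorem
\ref{th:menu} gives the lower bound.

For the upper bound, let $S_0,\dots,S_k$ be a uniformly random path from the root. The means $\mu(S_l)$
form a martingale in $[-1,1]$, so the expected sum of its squared increments is at most $1$. Treat
$S_{J+1}$, where $J$ is independent and uniform on $\{0,\dots,k-1\}$. By \eqref{eq:err} the mean squared
error is at most $4/k$, and Markov's inequality applies.

\subsection*{The sequential procedure}
Define a different path, starting from the root $S_0$. Given $S_l$, draw two of its children $C$ and
$C'$ independently and uniformly. From each, sample $k^2$ units with replacement and observe their values
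of $Y(0)$. Let $S_{l+1}$ be the child with the larger sample mean, with ties going to $C$.

Put $D_l=\E|\mu(C)-\mu(S_l)|$. Each sample mean has expected absolute error at most $1/k$, and
$\mu(S_{l+1})$ falls short of $\max\{\mu(C),\mu(C')\}$ by at most the sum of the two absolute errors. By
Jensen's inequality,
\[
\E\big[\max\{\mu(C),\mu(C')\}-\mu(S_l)\big]=\tfrac12\E|\mu(C)-\mu(C')|\ge\tfrac12D_l .
\]
Hence $\E\{\mu(S_{l+1})-\mu(S_l)\}\ge D_l/2-2/k$. The total increase along the path is at most $2$, so
\[
\sum_{l=0}^{k-1}D_l\le8 .
\]

The procedure draws $J$ independently and uniformly from $\{0,\dots,k-1\}$. It follows this path only
as far as $S_J$, assigning the sampled units to control. There are at most $2k^3$ of them. It then draws
a fresh uniform child of $S_J$ and treats it, provided that the child contains no sampled unit.
Otherwise it treats any child of $S_J$ that contains none. Such a child exists because $B>2k^3$, and the
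second case has probability at most $2k^3/B=1/(2k)$. All remaining units are controls. By
\eqref{eq:err}, the expected absolute error is at most
\[
\frac B{B-1}\cdot\frac8k+2\cdot\frac1{2k}\le\frac{10}k .
\]
Markov's inequality gives $\dseq(\alpha)\le10/(\alpha k)$.

\end{document}
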